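\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,amscd,mathrsfs,hyperref}

\newcommand{\ix}{\mathscr{X}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\nq}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\newcommand{\inCh}{\widetilde{\Ch}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Inertial products by counting eigenvalues}
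\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55N32, 19L47. Secondary: 14N35, 15A42}

\begin{abstract}
Edidin, Jarvis, and Kimura proved that each vector bundle on a smooth Deligne-Mumford stack $\ix$ gives rise to two \emph{inertial pairs}, and hence to associative products on $K(I\ix)$ and $A^*(I\ix)$ related by Chern characters. We give a short, self-contained proof.

The main difficulty is to show that certain rational K-theory classes come from vector bundles. We write these bundles down. Over a pair of automorphisms $(g,h)$ they are built from the fixed spaces of the path $g^th^t$, for $0<t\le 1$. Their classes are found by counting how often an eigenvalue of this path passes through $1$. No Riemann surfaces or parabolic bundles are needed.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the main theorem of \cite{EJK16}. Let $\ix$ be a smooth Deligne-Mumford stack with tangent bundle $\T$. An inertial pair consists of a vector bundle on the double inertia stack $\I^2\ix$ and a rational K-theory class on the inertia stack $I\ix$, subject to four identities. The theorem says that any vector bundle $V$ on $\ix$ yields two such pairs, with bundles $LR(\T)+R^+V$ and $LR(\T)+R^-V$. Each pair then gives associative products on $K(I\ix)$ and $A^*(I\ix)$, and a Chern character which is a ring homomorphism. For $V=0$ one obtains the orbifold product.

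The classes $LR(\T)$ and $R^\pm V$ are defined as combinations of eigenbundles with fractional coefficients of both signs. The hard part of the theorem is that they are nevertheless vector bundles. Our proof exhibits these bundles. A point of $\I^2\ix$ carries two automorphisms $g,h$ of finite order. Let $g^t$ act by $e^{2\pi i t\alpha}$ wherever $g$ acts by $e^{2\pi i\alpha}$, with $0\le\alpha<1$. Then
\begin{equation}\label{eq.intro}
LR(\T)=\bigoplus_{0<t<1}\T^{g^th^t}/\T^{g,h}
\qquad\text{and}\qquad
R^+V=\bigoplus_{0<t\le 1}V^{g^th^t}/V^{g,h},
\end{equation}
where superscripts denote fixed subbundles. The reason is that the eigenvalues of $g^th^t$ can cross $1$ only counterclockwise, so the determinant counts the crossings (Proposition~\ref{prop.count}).

With \eqref{eq.intro} in hand, the four identities follow by cancelling terms (Theorem~\ref{thm.main}). We work in the generality of \cite{EJK16}, with integral K-theory and Chow groups, and we do not assume the case $V=0$. The excess intersection formula and Grothendieck-Riemann-Roch are quoted, but only for the formal passage from inertial pairs to rings. At the end we also recover the geometric interpretations of the products given in \cite{EJK16}.

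\subsection*{Review of earlier work}
Chen-Ruan \cite{CR04} defined the orbifold product using an obstruction bundle built from orbifold Riemann surfaces. Fantechi-G\"ottsche \cite{FG03} treated global quotients, and Abramovich-Graber-Vistoli \cite{AGV02} gave the algebraic version. Chen-Hu \cite{CH06} computed the obstruction bundle in the Abelian case, and Jarvis-Kaufmann-Kimura \cite{JKK07} found a formula for its rational K-theory class in general.

To take that formula as a definition, one needs the inequality
\begin{equation}\label{eq.ineq}
\age_W(g)+\age_W(h)-\age_W(gh)\ \ge\ \dim W^{gh}-\dim W^{g,h}
\end{equation}
for every representation $W$ of a finite group. It follows from index formulas on a branched cover of the sphere \cite{CR04,FG03,JKK07,HW13}. The proof in \cite{EJK16} takes both the non-negativity and the associativity of $LR(\T)$ from \cite{EJK10}. There the inequality is quoted from Falbel-Wentworth \cite[Theorem 2.2]{FW06}, who deduce it from the Mehta-Seshadri theory of stable parabolic bundles and Grothendieck's splitting theorem. They also indicate an argument, for three matrices, through their theory of Lagrangian representations.

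The work closest to ours is that of Hepworth \cite{Hep10}. He showed that identities among obstruction bundles, including the one behind associativity, can be checked by computing dimensions in representations. Lemma~\ref{lm.mult}, and the way it is used in Theorem~\ref{thm.main}, are his method. His argument still needs Riemann surfaces for \eqref{eq.ineq}. In the arXiv version of his paper he asks for an elementary proof of \eqref{eq.ineq}, and for an elementary description of the obstruction space attached to a representation. Proposition~\ref{prop.count} and formula \eqref{eq.intro} provide these.

The rotation of eigenvalues along a positive path of unitary matrices is a classical tool from Sturm theory and the theory of the Maslov index; see, for example, \cite{Arn85}, \cite{Gri07}, and \cite[\S4]{HLS16}. Deformation along a path has also been used to bound the eigenvalues of a product of unitary matrices, as in \cite{Cha10} and \cite[Appendix]{DX12}. Proposition~\ref{prop.count} is an instance of this known principle, and we prove it directly. Our contribution is to use it to construct the bundles \eqref{eq.intro}.

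\section{Background material}

\subsection{Notation}\label{sec.notation}
As in \cite{EJK16}, let $\ix$ be a smooth Deligne-Mumford stack of finite type over $\nc$ which has the resolution property and for which $I\ix\to\ix$ is finite. For any presentation $\ix=[X/G]$, vector bundles on $\ix$ are $G$-equivariant bundles on $X$, and $K(\ix)=K_G(X)$ and $A^*(\ix)=A^*_G(X)$. By \cite[Theorem 1.1]{Tot04} one may take $X$ to be a smooth quasi-affine scheme.

The stack $\I^\ell\ix$ parametrizes an object of $\ix$ together with $\ell$ automorphisms, and $I\ix=\I^1\ix$. We need only $\ell\le3$, and we call the automorphisms $g,h,k$. Let $e_1,e_2,\mu\colon\I^2\ix\to I\ix$ send $(g,h)$ to $g$, $h$, and $gh$. These maps are finite and unramified, since each is isomorphic to a base change of $I\ix\to\ix$.

The identity section of the finite unramified map $I\ix\to\ix$ is open and closed. So a word in the $\ell$ automorphisms which is trivial at one point of a connected component $Y\subset\I^\ell\ix$ is trivial on all of $Y$. Hence they generate a finite group $\Gamma$, which acts by bundle automorphisms on the pullback to $Y$ of any vector bundle $V$ on $\ix$. We write $V$ for this pullback too.

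Locally $\ix$ is the quotient of a smooth variety by a finite group, and $\I^\ell\ix$ is the quotient of a disjoint union of fixed loci. Thus $I\ix$, $\I^2\ix$, and $\I^3\ix$ are smooth, with tangent bundles $\T^g$, $\T^{g,h}$, and $\T^{g,h,k}$. In particular, the relative tangent class of $\mu$ is
\[
T_\mu=\T^{g,h}-\T^{gh}.
\]

\subsection{Fixed subbundles and the logarithmic trace}
Fix $Y$ and $\Gamma$ as above. For $\gamma$ in the group algebra $\nc[\Gamma]$, put $V^\gamma=\ker(\gamma-1)$, and use the same notation for representations of $\Gamma$. Eigenbundles of elements of $\Gamma$ and fixed bundles of subgroups have this form, with $\gamma$ an idempotent. For an irreducible representation $W$, let $V_W$ be the vector bundle $\Hom_\Gamma(W,V)$ on $Y$.

\begin{lm}[cf.~\cite{Hep10}]\label{lm.mult}
Each $V^\gamma$ is a subbundle of $V$. For integers $n_j$ we have
\[
\sum_j n_jV^{\gamma_j}=\sum_W\Bigl(\sum_j n_j\dim W^{\gamma_j}\Bigr)V_W
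\]
in $K(Y)$, where $W$ runs over the irreducible representations of $\Gamma$. For rational $n_j$ the same holds in $K(Y)_\nq$.
\end{lm}
\begin{proof}
The isotypic decomposition $V=\bigoplus_W W\otimes V_W$ gives $V^\gamma=\bigoplus_W W^\gamma\otimes V_W$.
\end{proof}

We call the number in parentheses the \emph{$W$-multiplicity} of the expression on the left. Two expressions with the same multiplicities therefore have the same class.

If $u$ is a unitary operator with eigenvalues $e^{2\pi i\alpha_j}$, where $0\le\alpha_j<1$, we call the $\alpha_j$ its \emph{angles} and put $\age(u)=\sum_j\alpha_j$. Every representation $W$ of $\Gamma$ is unitarizable, and we write $\age_W(g)$ for the age of $g$ on $W$.

\begin{df}
For $g\in\Gamma$ and $0\le\alpha<1$, let $p_\alpha\in\nc[\langle g\rangle]$ be the idempotent that projects every representation onto the $e^{2\pi i\alpha}$-eigenspace of $g$. The \emph{logarithmic trace} \cite{EJK10} and the \emph{real powers} of $g$ are
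\[
L(g)(V)=\sum_\alpha\alpha\,V^{p_\alpha}\in K(Y)_\nq,
\qquad
g^t=\sum_\alpha e^{2\pi it\alpha}p_\alpha\in\nc[\Gamma]\quad(t\in\mathbb R).
\]
\end{df}

The $W$-multiplicity of $L(g)(V)$ is $\age_W(g)$. For integral $t$, the element $g^t$ is the usual power. For other $t$, note that $(g^{-1})^t$ and $g^{-t}$ generally differ.

The classes considered in \cite{EJK16} are $S^\pm V=L(g^{\pm1})(V)$ on $I\ix$ and
\begin{align}
R^\pm V&=L(g^{\pm1})(V)+L(h^{\pm1})(V)-L((gh)^{\pm1})(V),\label{eq.R}\\
LR(V)&=L(g)(V)+L(h)(V)+L((gh)^{-1})(V)-V+V^{g,h}\label{eq.LR}\\
&=R^+V-V^{gh}+V^{g,h}\notag
\end{align}
on $\I^2\ix$. The last equality uses the identity $L(g)(V)+L(g^{-1})(V)=V-V^g$, applied to $gh$. These formulas have rational coefficients. They are read as integral classes by collecting the coefficient of each $V_W$, as in Lemma~\ref{lm.mult}. We will see that those coefficients are non-negative integers.

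\section{Inertial pairs, products, and Chern characters}

\subsection{Inertial pairs}
Let $\sigma$ be the automorphism $(g,h)\mapsto(ghg^{-1},g)$ of $\I^2\ix$. Let $e_{1,2}$, $e_{2,3}$, $\mu_{12,3}$, and $\mu_{1,23}$ send $(g,h,k)$ to $(g,h)$, $(h,k)$, $(gh,k)$, and $(g,hk)$. They form Cartesian squares
\begin{equation}\label{eq.squares}
\begin{CD}
\I^3\ix @>{e_{1,2}}>> \I^2\ix\\
@V{\mu_{12,3}}VV @VV{\mu}V\\
\I^2\ix @>{e_1}>> I\ix
\end{CD}
\qquad\qquad
\begin{CD}
\I^3\ix @>{e_{2,3}}>> \I^2\ix\\
@V{\mu_{1,23}}VV @VV{\mu}V\\
\I^2\ix @>{e_2}>> I\ix.
\end{CD}
\end{equation}
The excess bundle of either square is the pullback of the normal bundle of the right arrow, modulo the normal bundle of the left arrow. By Section~\ref{sec.notation}, the two excess bundles have classes
\begin{equation}\label{eq.excess}
\begin{aligned}
E_{1,2}&=\T^{gh}-\T^{g,h}-\T^{gh,k}+\T^{g,h,k},\\
E_{2,3}&=\T^{hk}-\T^{h,k}-\T^{g,hk}+\T^{g,h,k}.
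\end{aligned}
\end{equation}

\begin{df}[\cite{EJK16}]\label{df.pair}
Let $\cR$ be a vector bundle on $\I^2\ix$, and let $\cS\in K(I\ix)_\nq$ be a non-negative combination of vector bundles. Then $(\cR,\cS)$ is an \emph{inertial pair} if
\begin{enumerate}
\item[(a)] $\cR=0$ on the components where $g=1$ or $h=1$;
\item[(b)] $\sigma^*\cR=\cR$ in $K(\I^2\ix)$;
\item[(c)] $e_{1,2}^*\cR+\mu_{12,3}^*\cR+E_{1,2}=e_{2,3}^*\cR+\mu_{1,23}^*\cR+E_{2,3}$ in $K(\I^3\ix)$;
\item[(d)] $\cR=e_1^*\cS+e_2^*\cS-\mu^*\cS+T_\mu$ in $K(\I^2\ix)_\nq$.
\end{enumerate}
\end{df}

\begin{rem}
In \cite{EJK16} condition (a) is printed as $\cR=\mathscr O$. It is the K-theoretic Euler class of $\cR$ that must equal $\mathscr O$ on these components, and we read the condition in this sense.
\end{rem}

\subsection{The rings attached to an inertial pair}
For a vector bundle $E$, let $\eu(E)$ denote $c_{\mathrm{top}}(E)$ in Chow theory and $\lambda_{-1}(E^*)$ in K-theory. It depends only on the class of $E$ and takes sums to products. Besides the projection formula, we use two standard facts.

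The first is the \emph{excess intersection formula}. In both theories, the first square of \eqref{eq.squares} satisfies
\[
e_1^*\mu_*\xi=(\mu_{12,3})_*\bigl(e_{1,2}^*\xi\cdot\eu(E_{1,2})\bigr),
\]
and likewise for the second square. See \cite[Theorem 6.3, Proposition 6.6]{Ful98} and \cite{EG98} for Chow groups, and \cite[Theorem 3.8]{Koc98} for K-theory.

The second is \emph{Grothendieck-Riemann-Roch} \cite[Theorem 3.1]{EG00}, together with the identity of \cite[Example 3.2.5]{Ful98}:
\[
\Ch(\mu_*\xi)=\mu_*\bigl(\Ch(\xi)\Td(T_\mu)\bigr),
\qquad
\Ch(\lambda_{-1}E^*)=c_{\mathrm{top}}(E)\Td(-E).
\]

The next proposition is the usual formal argument \cite{FG03,JKK07,EJK10}, included for completeness.

\begin{prop}\label{prop.ring}
If $(\cR,\cS)$ is an inertial pair, then
\[
x\star y=\mu_*\bigl(e_1^*x\cdot e_2^*y\cdot\eu(\cR)\bigr)
\]
is a commutative, associative product on $K(I\ix)$ and on $A^*(I\ix)$. Its unit is the class $\one$ of the identity section. The map $\inCh(x)=\Ch(x)\Td(-\cS)$ is a ring homomorphism $K(I\ix)_\nq\to A^*(I\ix)_\nq$ for these products.
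\end{prop}
\begin{proof}
On the locus $g=1$, the maps $\mu$ and $e_2$ are the same isomorphism onto $I\ix$. So (a) gives $\one\star y=y$. We have $\mu\sigma=\mu$ and $e_2\sigma=e_1$, and $g$ provides a $2$-isomorphism $e_2\cong e_1\sigma$. So (b) gives commutativity.

Let $x_1,y_2,z_3$ be the pullbacks of $x,y,z$ along the three projections $\I^3\ix\to I\ix$, and let $\mu_{123}(g,h,k)=ghk$. The excess and projection formulas give
\begin{align*}
(x\star y)\star z&=(\mu_{123})_*\bigl(x_1y_2z_3\,\eu(e_{1,2}^*\cR+\mu_{12,3}^*\cR+E_{1,2})\bigr),\\
x\star(y\star z)&=(\mu_{123})_*\bigl(x_1y_2z_3\,\eu(e_{2,3}^*\cR+\mu_{1,23}^*\cR+E_{2,3})\bigr).
\end{align*}
These agree by (c). Finally, Riemann-Roch gives
\[
\inCh(x\star y)=\mu_*\bigl(e_1^*\Ch(x)\cdot e_2^*\Ch(y)\cdot c_{\mathrm{top}}(\cR)\cdot\Td(T_\mu-\cR-\mu^*\cS)\bigr).
\]
By (d), the last factor is $e_1^*\Td(-\cS)\cdot e_2^*\Td(-\cS)$, so $\inCh$ is multiplicative. Restricting (d) to $g=h=1$ shows that $\cS$ vanishes on the identity section, so $\inCh(\one)=\one$.
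\end{proof}

\section{The two inertial pairs of a vector bundle}

We begin with the linear algebra on which the proof rests.

\begin{prop}\label{prop.count}
Let $W$ be a finite-dimensional complex representation of a finite group $\Gamma$, and let $g,h\in\Gamma$. Then
\[
\sum_{0<t\le1}\dim\bigl(W^{g^th^t}/W^{g,h}\bigr)=\age_W(g)+\age_W(h)-\age_W(gh).
\]
In particular, only finitely many terms of the sum are nonzero.
\end{prop}
\begin{proof}
Choose an invariant Hermitian product, linear in the first variable. On $W$ we have $g^t=e^{2\pi itA}$ and $h^t=e^{2\pi itB}$. Here $A$ and $B$ are positive semidefinite, with kernels $W^g$ and $W^h$ and traces $\age_W(g)$ and $\age_W(h)$. Passing to the orthogonal complement of $W^{g,h}$ changes neither side. So we may assume that $W^{g,h}=0$, and then $A+B$ is positive definite. Put
\[
u_t=g^th^t,\qquad n(t)=t\tr(A+B)-\age(u_t).
\]
Since $\det u_t=e^{2\pi it\tr(A+B)}$, the number $n(t)$ is an integer. Also $n(0)=0$, and $n(1)$ is the right side of the formula. We compute the jumps of $n$.

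Fix $t$ and let $m=\dim W^{u_t}$. As $s\to t$, exactly $m$ eigenvalues of $u_s$, counted with multiplicity, tend to $1$. We claim that for $s\ne t$ close to $t$, each such eigenvalue $\lambda$ satisfies $\im\lambda/(s-t)>0$.

If not, there are a sequence $s\to t$ and unit vectors $v_s$ with $u_sv_s=\lambda_sv_s$, where $\lambda_s\to1$ and $\im\lambda_s/(s-t)\le0$. Passing to a subsequence, assume that $v_s\to v$. Then $u_tv=v$, so $\langle u_tv_s,v\rangle=\langle v_s,v\rangle$ and $g^{-t}v=h^tv$. The derivative of $u_t$ is $2\pi i\,g^t(A+B)h^t$. Therefore
\[
\frac{\lambda_s-1}{s-t}\,\langle v_s,v\rangle
=\Bigl\langle\frac{u_s-u_t}{s-t}\,v_s,\,v\Bigr\rangle
\longrightarrow
2\pi i\,\bigl\langle(A+B)h^tv,\,h^tv\bigr\rangle.
\]
The limit has positive imaginary part, while $\langle v_s,v\rangle\to1$. This contradiction proves the claim.

Thus the angles of these $m$ eigenvalues tend to $0$ as $s\downarrow t$, and to $1$ as $s\uparrow t$. The sum of the other angles is continuous at $t$. Since $n$ takes integer values, it equals $n(t)$ just to the right of $t$, and $n(t)-m$ just to the left. So $n$ has finitely many jumps in $[0,1]$, and $n(1)-n(0)=\sum_{0<t\le1}\dim W^{u_t}$.
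\end{proof}

Keeping only the term $t=1$ gives the inequality \eqref{eq.ineq}.

\begin{df}\label{df.bundles}
For a vector bundle $V$ on $\ix$, define on $\I^2\ix$
\[
LR(V)=\bigoplus_{0<t<1}V^{g^th^t}/V^{g,h},
\qquad
R^+V=\bigoplus_{0<t\le1}V^{g^th^t}/V^{g,h}.
\]
Define $R^-V$ in the same way as $R^+V$, with $(h^{-1},g^{-1})$ in place of $(g,h)$.
\end{df}

The stack $\I^2\ix$ has finitely many components, and the group of each has finitely many irreducible representations. By Lemma~\ref{lm.mult} and Proposition~\ref{prop.count}, these sums are therefore finite, and they are vector bundles.

\begin{thm}[{\cite[\S4]{EJK16}}]\label{thm.main}
For every vector bundle $V$ on $\ix$, the bundles of Definition~\ref{df.bundles} represent the classes \eqref{eq.R} and \eqref{eq.LR}. For either sign,
\[
(\cR^\pm V,\cS^\pm V)=\bigl(LR(\T)\oplus R^\pm V,\ S^+\T+S^\pm V\bigr)
\]
is an inertial pair. It therefore gives commutative, associative products $\star_{V^\pm}$ with unit on $K(I\ix)$ and $A^*(I\ix)$, and a Chern character ring homomorphism.
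\end{thm}
\begin{proof}
Work on a component of $\I^2\ix$ or $\I^3\ix$, and fix an irreducible representation $W$ of its group. Write $a^\pm(g)=\age_W(g^{\pm1})$ and $f(g,h,\dots)=\dim W^{g,h,\dots}$. By Proposition~\ref{prop.count}, the bundles $R^\pm V$ and $LR(V)$ have $W$-multiplicities
\begin{align*}
c^\pm(g,h)&=a^\pm(g)+a^\pm(h)-a^\pm(gh),\\
r(g,h)&=c^+(g,h)-f(gh)+f(g,h).
\end{align*}
These are the multiplicities of \eqref{eq.R} and \eqref{eq.LR}, which proves the first assertion. The class $\cS^\pm V$ is non-negative by its definition. Condition (d) is the sum of \eqref{eq.R} for $V$ and \eqref{eq.LR} for $\T$.

Pulling back the bundles of Definition~\ref{df.bundles} along $\sigma$, or along the four maps $\I^3\ix\to\I^2\ix$, substitutes the corresponding pair for $(g,h)$. So each of (a)--(c) is an identity between integer combinations of fixed subbundles of $V$ and of $\T$. By Lemma~\ref{lm.mult}, it suffices to compare multiplicities, treating the terms in $V$ and in $\T$ separately.

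For (a), both $c^\pm$ and $r$ vanish when $g=1$ or $h=1$. For (b), both are unchanged when $(g,h)$ is replaced by $(ghg^{-1},g)$. Indeed, $a^\pm$ is a class function, and the new pair has the same product and generates the same group.

For (c), the terms in $V$ on either side have multiplicity
\[
a^\pm(g)+a^\pm(h)+a^\pm(k)-a^\pm(ghk).
\]
By \eqref{eq.excess}, the terms in $\T$ on the two sides have multiplicities
\begin{gather*}
r(g,h)+r(gh,k)+f(gh)-f(g,h)-f(gh,k)+f(g,h,k),\\
r(h,k)+r(g,hk)+f(hk)-f(h,k)-f(g,hk)+f(g,h,k).
\end{gather*}
Both equal $a^+(g)+a^+(h)+a^+(k)-a^+(ghk)-f(ghk)+f(g,h,k)$.

The last assertion now follows from Proposition~\ref{prop.ring}.
\end{proof}

\subsection{Geometric interpretation of the two products}
The next two corollaries are also results of \cite[\S4]{EJK16}. We follow the arguments given there, using the explicit bundles. The \emph{orbifold product} is the product of Theorem~\ref{thm.main} for $V=0$.

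\begin{crl}
Let $\pi\colon\cV\to\ix$ be the total space of $V$.
\begin{enumerate}
\item Pullback along $I\cV\to I\ix$ identifies $\star_{V^+}$ with the orbifold product of $\cV$, in both K-theory and Chow theory.
\item Let $a=\rk S^-V$, a locally constant function on $I\ix$. Multiplication by $e^{\pi ia}$ is a ring isomorphism from $(A^*(I\ix)_\nc,\star_{V^-})$ to $(A^*(I\ix)_\nc,\star_{(V^*)^+})$.
\end{enumerate}
\end{crl}
\begin{proof}
(1) The stacks $I\cV$ and $\I^2\cV$ are the total spaces of $V^g$ and $V^{g,h}$. We write $\pi$ for their projections too, and $\pi^*$ is bijective by homotopy invariance. The tangent bundle of $\cV$ is an extension of $\pi^*\T$ by $\pi^*V$. As $\Hom_\Gamma(W,-)$ is exact, its $LR$ class is $\pi^*(LR(\T)+LR(V))$.

The multiplication map $\mu_\cV$ is the inclusion $V^{g,h}\subset V^{gh}$ followed by a flat base change of $\mu$. Hence
\[
(\mu_{\cV})_*\pi^*\xi=\pi^*\mu_*\bigl(\xi\cdot\eu(V^{gh}/V^{g,h})\bigr).
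\]
The bundle $V^{gh}/V^{g,h}$ is the summand $t=1$, by which $R^+V$ differs from $LR(V)$. This proves (1).

(2) The action of $g^th^t$ on $V^*$ is the transpose of the action of $(h^{-1})^t(g^{-1})^t$ on $V$. Both are semisimple, so their fixed bundles are dual, and $R^-V\cong(R^+(V^*))^*$. The Chow-theoretic Euler classes of $R^-V$ and $R^+(V^*)$ thus differ by the sign $(-1)^{\rk R^-V}$. Since $\rk R^-V=e_1^*a+e_2^*a-\mu^*a$, multiplication by $e^{\pi ia}$ absorbs this sign.
\end{proof}

\subsection{The virtual product}
The virtual product of \cite{GLSUX07} is the product defined by the class $\T-\T^g-\T^h+\T^{g,h}$ on $\I^2\ix$.

\begin{crl}
The virtual product is $\star_{\T^-}$, and $\cS^-\T$ is the normal bundle $\T/\T^g$ of $I\ix\to\ix$.
\end{crl}
\begin{proof}
We have $a^+(g)+a^-(g)=\dim W-f(g)$, and therefore
\[
r(g,h)+c^-(g,h)=\dim W-f(g)-f(h)+f(g,h).
\]
Both assertions follow from Lemma~\ref{lm.mult}.
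\end{proof}

\subsection{Two examples}
Suppose that $g$ and $h$ act on a line with angles $\alpha$ and $\beta$. Then $g^th^t=e^{2\pi it(\alpha+\beta)}$. The line contributes to $LR$ exactly when $\alpha+\beta>1$, and it does so at $t=1/(\alpha+\beta)$. This is the description of the Abelian obstruction bundle in \cite{CH06}.

Now let $g,h$ generate the quaternion group of order $8$, and let $Q$ be its two-dimensional irreducible representation. On $Q$ we have
\[
g^t=e^{\pi it}\bigl(\cos(\pi t/2)-g\sin(\pi t/2)\bigr),
\]
and similarly for $h$. So $g^th^t$ is $e^{2\pi it}$ times an element of $SU(2)$ of trace $2\cos^2(\pi t/2)$. It has a nonzero fixed vector exactly when $\cos2\pi t=\cos^2(\pi t/2)$. The only solution in $(0,1]$ is given by $\cos\pi t=-3/4$, and there the fixed space is a line. By the first example, the one-dimensional representations contribute nothing to $LR$. Hence $LR(\T)\cong\Hom_\Gamma(Q,\T)$, in agreement with \cite{Hep10}.

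\end{document}
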